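# Zero-sound spectrum and multipole exchange interaction in a quantum gas of high-spin atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dispersion equation of zero sound in a degenerate Fermi gas of spin-$F$ atoms with multipole exchange interaction. The collisionless kinetic equation is neither expanded in the coupling nor truncated in angular harmonics. A contact interaction gives finitely many Landau-damped modes. A finite-range interaction gives infinitely many, and their density measures the range. For spin-3/2 atoms in a magnetic field, this count replaces the eight modes reported earlier. At zero field, we prove that the zero-sound spectrum determines the finite-range parts of all multipole potentials uniquely.

## 1. Introduction

Optical traps confine all Zeeman sublevels of an atom at once. They have thereby made it possible to study degenerate Fermi gases with spin $F>1/2$. Such atoms can exchange quadrupole and higher moments as well as spin, and one would like to detect these processes in the collective motion of the gas.

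A natural probe is zero sound, the collisionless oscillation of the Fermi surface predicted by Landau [1] and observed in liquid $^3$He [2]. Mermin [3] studied general conditions for its existence. Yip and Ho [4] found the modes of a gas with arbitrary spin and contact interaction, and showed how they determine the scattering lengths. The contact gas has recently been treated beyond the leading order [5].

Bulakhov, Peletminskii and Slyusarenko [6] considered spin-3/2 atoms with finite-range multipole exchange in a magnetic field. They took the oscillation amplitude to depend only on the modulus of the momentum and expanded the characteristic determinant to first order in the interaction. They obtained eight modes, a pair near each Fermi velocity, of which seven are damped. They also proposed zero sound as a test of nonlocality of the interaction. Their extension to arbitrary spin [7] uses the same first-order expansion.

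Damped modes are zeros of the dispersion function on unphysical Riemann sheets. Such zeros have been followed for models with a few Landau parameters in three [8] and two [9, 10] dimensions. A finite-range potential, however, has infinitely many Landau parameters. To our knowledge, it has not been established how many modes it produces or what they reveal about it.

In potential scattering the analogous questions are settled. The density of resonances gives the range of the potential [11–13], and the resonances determine the potential [14]. Similar uniqueness theorems hold for Jacobi matrices [15, 16]. We borrow from these works the use of entire functions of exponential type. Their proofs rest on a Jost function that is entire in a suitable variable. The zero-sound dispersion function instead has logarithmic branch points, and the damped modes occupy only half of one of its infinitely many sheets.

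In this paper we obtain the exact dispersion equation for the kinetic equation of Ref. [6], at arbitrary spin. We count the damped modes for contact and finite-range interactions (Results 1 and 2). We show that the seven weakly damped modes are absent at weak coupling (Result 3). Finally, we prove that at zero field the spectrum determines the interaction (Result 4).

## 2. Pairwise interaction and kinetic equation

We set $\hbar=1$ and let $C$ denote positive constants. The spherical tensor operators $T^i_m$, $0\le i\le 2F$, form an orthonormal basis of spin matrices, with $T^{i\dagger}_m=(-1)^mT^i_{-m}$. Two atoms at separation $\mathbf r$ interact through

$$
\sum_{i,m}\mathcal U^{(i)}(\mathbf r)\,T^i_m\otimes T^{i\dagger}_m,\qquad \mathcal U^{(i)}(\mathbf r)=g^{(i)}\delta(\mathbf r)+w^{(i)}(|\mathbf r|), \tag{1}
$$

where the $w^{(i)}$ are real, bounded and compactly supported. The *range* of a potential is the radius of the smallest ball outside which it vanishes almost everywhere. Let $r_0$ be the largest range of the $\mathcal U^{(i)}$, so that $r_0=0$ means a contact interaction. The Fourier transforms $U^{(i)}(q)$ are even entire functions with $|U^{(i)}(q)|\le Ce^{r_0|\mathrm{Im}\,q|}$.

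The Wigner matrix $f(\mathbf r,\mathbf p)$ obeys the collisionless equation [6, 7]

$$
\partial_tf+i[\varepsilon,f]+\tfrac12\{\partial_{\mathbf p}\varepsilon,\partial_{\mathbf r}f\}-\tfrac12\{\partial_{\mathbf r}\varepsilon,\partial_{\mathbf p}f\}=0, \tag{2}
$$

$$
\varepsilon=\varepsilon_{\mathbf p}-hF^z+\sum_{i,m}\int\!\frac{d^3p'}{(2\pi)^3}\Big[U^{(i)}(0)\,T^i_m\,\mathrm{Tr}(T^{i\dagger}_mf')-U^{(i)}(|\mathbf p-\mathbf p'|)\,T^i_mf'T^{i\dagger}_m\Big]. \tag{3}
$$

Here $\varepsilon_{\mathbf p}$ is the kinetic energy, $h$ is the Zeeman energy and $f'=f(\mathbf r,\mathbf p')$.

We consider a zero-temperature equilibrium in which $N$ Zeeman components fill spheres of radii $p_\alpha$. Their Fermi velocities include the mean field. For $h\ne0$ we take them to be distinct and order them as $v_1>\dots>v_N>0$. The effective masses and densities of states are $m_\alpha=p_\alpha/v_\alpha$ and $\rho_\alpha=m_\alpha p_\alpha/2\pi^2$.

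## 3. Linearized kinetic equation

Diagonal perturbations of $f$ decouple from off-diagonal ones. For $h\neq0$ we study the diagonal ones, as in Ref. [6]. Put

$$
\delta f_{\alpha\alpha}=\rho_\alpha^{-1/2}\,\delta(\varepsilon_{\alpha\alpha}-\varepsilon_F)\,\nu_\alpha(\mathbf n)\,e^{ik(z-ut)},
$$

where $\mathbf n=\mathbf p/p$ and $u=\omega/k$ is the phase velocity. With $x=n_z$ and $s_\alpha=u/v_\alpha$, Eq. (2) gives

$$
(s_\alpha-x)\,\nu_\alpha(\mathbf n)=x\sum_\beta\int\frac{d\mathbf n'}{4\pi}\,\Lambda_{\alpha\beta}(\mathbf n\cdot\mathbf n')\,\nu_\beta(\mathbf n'). \tag{4}
$$

The Landau function is

$$
\Lambda_{\alpha\beta}(\zeta)=\sqrt{\rho_\alpha\rho_\beta}\,\Big[\sum_iU^{(i)}(0)(T^i_0)_{\alpha\alpha}(T^i_0)_{\beta\beta}-W_{\alpha\beta}(q)\Big], \tag{5}
$$

where

$$
q^2=p_\alpha^2+p_\beta^2-2p_\alpha p_\beta\zeta,\qquad W_{\alpha\beta}=\sum_iM^{(i)}_{\alpha\beta}U^{(i)},\qquad M^{(i)}_{\alpha\beta}=\sum_m|(T^i_m)_{\alpha\beta}|^2 .
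$$

Note that $\Lambda_{\alpha\alpha}(1)=0$, as the Pauli principle requires.

At $h=0$ all components have the same $p_F$, $v_F$, $m_*$ and $\rho$, and we keep the whole matrix $\delta f$. Rotational invariance gives $\sum_mT^i_mT^j_kT^{i\dagger}_m=A^{ij}T^j_k$. Hence each component of rank $j$ obeys Eq. (4) with $N=1$ and

$$
\Lambda^{(j)}(\zeta)=\rho\,[U^{(j)}(0)-V_j(q)],\qquad V_j=\sum_iA^{ij}U^{(i)}. \tag{6}
$$

The matrix $A^{ij}$ is nonsingular, because the maps $Z\mapsto\sum_mT^i_mZT^{i\dagger}_m$ are linearly independent.

Throughout we assume Pomeranchuk stability: the operator $1+\Lambda$ is positive definite.

The azimuthal dependence separates as $e^{\pm i\mu\varphi}(1-x^2)^{\mu/2}\nu_\alpha(x)$, where $\mu=0,1,\dots$ is the helicity. Ordinary longitudinal sound has $\mu=0$. Define a kernel $K$ by

$$
y^\mu K_{\alpha\beta}(x,x')=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\Lambda_{\alpha\beta}(xx'+y\cos\varphi)\cos\mu\varphi,\qquad y^2=(1-x^2)(1-x'^2). \tag{7}
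$$

Then Eq. (4) reads $\nu=G(u)K\nu$. Here $G(u)$ is multiplication by $x/(s_\alpha-x)$, and $K$ acts with the measure $(1-x'^2)^\mu dx'/2$ on $[-1,1]$. We write $\langle\cdot,\cdot\rangle$ for the corresponding bilinear form.

The Taylor expansion of Eq. (7) in $y$ shows that $K$ is entire in both arguments. Since $|\Lambda(\zeta)|\le Ce^{C\sqrt{|\zeta|}}$, we also have

$$
|K_{\alpha\beta}(x,x')|\le Ce^{C\sqrt{|x|}}\qquad(x\in\mathbb C,\ -1\le x'\le1). \tag{8}
$$

For $|y|<1$ this bound follows from the maximum principle in $y$.

## 4. Dispersion equation

The operator $K$ is of trace class, so we may define

$$
D(u)=\det[1-KG(u)]. \tag{9}
$$

This is the perturbation determinant [17] of the operator $v_\alpha x(1+K)$, which is self-adjoint with respect to the positive form $1+K$. Hence $D$ is analytic outside $[-v_1,v_1]$, tends to $1$ at infinity, and has only real zeros there. These zeros are the *undamped modes*. The symmetry $x\to-x$ makes $D$ even.

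To continue $D$ through the cut, note that $K$ is a trace-class map into the Hardy space of any disc $|x|<\varrho$ with $\varrho>1$. By $\det(1-AB)=\det(1-BA)$, the determinant may be computed in that space. For analytic $\phi$,

$$
\int_{-1}^1\frac{\phi(x')\,dx'}{s-x'}=\phi(s)L(s)-\int_{-1}^1\frac{\phi(s)-\phi(x')}{s-x'}\,dx',\qquad L(s)=\ln\frac{s+1}{s-1}. \tag{10}
$$

With $\sigma(s)=s(1-s^2)^\mu$, this yields

$$
KG(u)=\mathcal A(u)+\sum_\beta L(s_\beta)\,Q_\beta(u),\qquad (Q_\beta\eta)_\alpha(x)=\tfrac12K_{\alpha\beta}(x,s_\beta)\,\sigma(s_\beta)\,\eta_\beta(s_\beta). \tag{11}
$$

The operator $\mathcal A(u)$ is analytic for $|u|<\varrho v_N$ and real for real $u$. Each $Q_\beta$ has rank at most one, and $\varrho$ is arbitrary. Thus $D$ is a polynomial in the logarithms $L(s_\beta)$, of degree at most one in each, with entire coefficients.

Let *sheet* $J$ be the lower half-plane reached from above through the interval $v_{J+1}<|u|<v_J$, or through $|u|<v_N$ if $J=N$. On this sheet $L(s_\beta)$ is replaced by $L(s_\beta)-2\pi i$ for $\beta\le J$. This is a perturbation of rank at most $J$, so the continued determinant is $D_J=DS_J$, where

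$$
S_J(u)=\det\big[\delta_{\alpha\beta}+i\pi\sigma(s_\alpha)\Gamma_{\alpha\beta}(u)\big]_{\alpha,\beta\le J}, \tag{12}
$$

$$
\Gamma_{\alpha\beta}(u)=K_{\alpha\beta}(s_\alpha,s_\beta)+\big\langle K_{\alpha\cdot}(s_\alpha,\cdot),\,G(1-KG)^{-1}K_{\cdot\beta}(\cdot,s_\beta)\big\rangle. \tag{13}
$$

The *damped modes* on sheet $J$ are the roots of the exact dispersion equation

$$
S_J(u)=0,\qquad \mathrm{Im}\,u<0. \tag{14}
$$

Reality and parity give $S_J(-\bar u)=\overline{S_J(u)}$. We denote by $\mathcal N_J(R)$ the number of roots with $|u|\le R$ in a given helicity, counting multiplicities and both signs of $\mathrm{Re}\,u$.

This number is finite. Indeed, $D_J\not\equiv0$ continues analytically across every real point other than $\pm v_\beta$. Near $\pm v_\beta$ it has the form $\phi_1+\phi_2\ln(u\mp v_\beta)$ with analytic $\phi_{1,2}$. One of these two terms dominates, so zeros cannot accumulate there. For the same reason there are finitely many undamped modes in each helicity.

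## 5. Number of zero-sound modes

We begin with the contact interaction. Then $\Lambda$ is a constant matrix and only $\mu=0$ contributes. Since $\Gamma$ is bounded at infinity, $S_J$ has at most a pole there, and every sheet contains finitely many modes. On sheet $N$,

$$
D_N=\det\big[1-\Lambda\,\mathrm{diag}\,\Omega(s_\alpha)\big],\qquad \Omega(s)=\tfrac s2L(s)-1-i\pi s .
$$

For $s=s'-is''$ with $s',s''>0$, we pair $x$ with $-x$ and extend the integral to the whole line. This gives

$$
\mathrm{Im}\,\Omega=\frac{s''}2\int_{-1}^1\frac{x\,dx}{(x-s')^2+s''^2}-\pi s'\le\frac{\pi s'}2-\pi s'<0 .
$$

If $\eta=\Lambda\Omega\eta$, then $(\Omega\eta)^\dagger\eta$ is real, so $\sum_\alpha|\eta_\alpha|^2\,\mathrm{Im}\,\Omega(s_\alpha)=0$ and $\eta=0$. All roots are therefore purely imaginary.

On the imaginary axis $\Omega(-is'')=-\xi(s'')$, where $\xi(s'')=1+s''(\pi/2+\arctan s'')$. The roots are the zeros of $\det(\mathrm{diag}\,\xi_\alpha^{-1}+\Lambda)$. As $|u|$ grows, the eigenvalues of this matrix decrease, with strictly negative derivative, from those of $1+\Lambda>0$ to those of $\Lambda$. We have proved the following.

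**Result 1.** *A contact interaction gives finitely many damped modes on each sheet. On sheet $N$ they are purely imaginary, and their number equals the number of negative eigenvalues of $\Lambda$.*

Since $\mathrm{Tr}\,\Lambda=0$, this number is one, two or three for spin-3/2 atoms with $\Lambda\ne0$.

We now turn to a finite range. For large $|u|$ we have $\|G\|=O(1/|u|)$. By Eq. (8), the second term of Eq. (13) is then $O(e^{C\sqrt{|u|}})$. Put $\kappa_\alpha=is_\alpha(1-s_\alpha^{-2})^{1/2}$, so that $\kappa_\alpha^2=1-s_\alpha^2$. A diagonal similarity transformation brings Eq. (12) to the form

$$
S_J=\det\Big[\delta_{\alpha\beta}+i\pi s_\alpha\big(B_{\alpha\beta}+O(e^{C\sqrt{|u|}})\big)\Big], \tag{15}
$$

$$
B_{\alpha\beta}=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\Lambda_{\alpha\beta}(s_\alpha s_\beta+\kappa_\alpha\kappa_\beta\cos\varphi)\cos\mu\varphi .
$$

The momentum transfer in $B_{\alpha\beta}$ satisfies $q^2=-4m_\alpha m_\beta u^2\sin^2(\varphi/2)+O(1)$. Consequently,

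$$
|B_{\alpha\beta}|\le C\exp\big(2r_0\sqrt{m_\alpha m_\beta}\,|\mathrm{Re}\,u|\big),\qquad 
|S_J|\le C\exp\Big(2r_0|\mathrm{Re}\,u|\sum_{\alpha\le J}m_\alpha+C\sqrt{|u|}\Big). \tag{16}
$$

Thus exponential growth comes only from the Born term. All repeated scattering together grows at most as $e^{C\sqrt{|u|}}$, whatever the strength of the interaction.

We use the Cartwright–Levinson theorem [18] in the following form. Let $Z$ be entire of exponential type and suppose that

$$
\int_{-\infty}^{\infty}\frac{\ln^+|Z(iy)|}{1+y^2}\,dy<\infty,\qquad \limsup_{x\to\infty}\frac{\ln|Z(\pm x)|}{x}=\tau\quad\text{for both signs}.
$$

Then $Z$ has $\tau R/\pi+o(R)$ zeros with $|u|\le R$ in the lower half-plane. All but $o(R)$ of them lie in any given angle about the imaginary axis.

The function $S_J$ is analytic outside a disc. Remove its large zeros by a Weierstrass product and expand the logarithm of the remainder in a Laurent series. This gives $S_J=u^ne^{\phi(u)}Z(u)$, with $n$ an integer, $\phi$ analytic at infinity and $Z$ entire. By Eq. (16) and the symmetry $u\to-\bar u$, the theorem applies to $Z$ with

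$$
\tau_J=\limsup_{u\to+\infty}u^{-1}\ln|S_J(u)| .
$$

Evaluating $\tau_J$ in Appendix A, we arrive at the counting law.

**Result 2.** *For every helicity and every stable coupling,*

$$
\mathcal N_J(R)=\frac{\tau_J}{\pi}R+o(R),\qquad \tau_J\le2r_0(m_1+\dots+m_J). \tag{17}
$$

1. *On the first sheet, $\tau_1=2m_1r_{11}$, where $r_{11}$ is the range of $W_{11}$.*
2. *At $h=0$, the modes of rank $j$ have $\tau=2m_*r_j$, where $r_j$ is the range of $V_j$. Since $\max_jr_j=r_0$, the number of damped modes is finite for all ranks if and only if the interaction is of contact type.*
3. *Suppose that $w^{(i)}=c_iw$ in a shell $r_1<r<r_0$, where $w\ge0$ has range $r_0$. Suppose also that no principal minor of $M=\sum_ic_iM^{(i)}$ vanishes. Then $\tau_J=2r_0(m_1+\dots+m_J)$ on every sheet.*

For $F=3/2$, the tensor operators listed in Ref. [6] give $20M^{(0)}=5\cdot\mathbb 1$ and

$$
20M^{(1)}=\begin{pmatrix}9&6&0&0\\6&1&8&0\\0&8&1&6\\0&0&6&9\end{pmatrix},\quad
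20M^{(2)}=\begin{pmatrix}5&10&10&0\\10&5&0&10\\10&0&5&10\\0&10&10&5\end{pmatrix},\quad
20M^{(3)}=\begin{pmatrix}1&4&10&20\\4&9&12&10\\10&12&9&4\\20&10&4&1\end{pmatrix}.
$$

Each matrix equals the identity modulo 2, so all its principal minors are odd. Statement 3 therefore applies whenever one multipole potential has a longer range than the others and has a fixed sign near its edge. This covers the semitransparent spheres of Ref. [6]. Restoring $\hbar$, we find for that model

$$
\mathcal N_J(R)=\frac{2r_0}{\pi\hbar}\,(m_1+\dots+m_J)\,R+o(R),\qquad J=1,\dots,4. \tag{18}
$$

Most of these modes are strongly damped. It remains to examine the vicinity of the Fermi velocities, where Ref. [6] placed its seven damped modes. An expansion of the determinant to first order is not controlled there, because the logarithms in Eq. (11) diverge. Appendix B gives the following.

**Result 3.** *Multiply all potentials by $\lambda$ at fixed $p_1>\dots>p_N$. Suppose that for each $\alpha\ge2$ there is a $\beta<\alpha$ with $\Lambda_{\alpha\beta}(p_\alpha/p_\beta)\ne0$ to first order in $\lambda$. Fix $J$, $\mu$, $R$ and $\epsilon>0$. For sufficiently small $|\lambda|$, sheet $J$ has no damped mode with $|u|\le R$ outside the $\epsilon$-neighbourhoods of $\pm v_\beta$, $\beta\neq J,J+1$.*

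In particular, no mode lies near the interval through which a sheet is reached, including its end points.

The hypothesis holds for the model of Ref. [6]. There all $U^{(i)}(0)$ are equal, so the direct term in Eq. (5) is diagonal. The exchange term is positive as long as $qr_0$ is below $4.49$, the first zero of the spherical Bessel function $j_1$. For adjacent components, $q=(p_\beta^2-p_\alpha^2)^{1/2}$ gives $qr_0\approx0.5$. The seven weakly damped modes are thus not solutions of Eq. (4) in the weak-coupling limit in which they were derived.

## 6. Reconstruction of the multipole interaction

Let $h=0$, fix the rank $j$, and write $s=u/v_F$ and $\Lambda^{(j)}=\sum_l\Lambda_lP_l(\zeta)$. We take either $\mu=0$, or $\mu\ge1$ with

$$
\sum_{l\ge\mu}|\Lambda_l|<2\mu. \tag{19}
$$

Since $\Lambda^{(j)}$ is entire, condition (19) holds for all large $\mu$.

By Section 4, $D=a+bL$ with real entire functions $a$ and $b$. Here $a$ is even, while $b$ is odd and divisible by $\sigma$. Moreover,

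$$
D_1=D-2\pi ib=D\,(1+it),\qquad t=\pi\sigma\Gamma=-2\pi b/D. \tag{20}
$$

Appendix C establishes three properties.

- **(P1)** The functions $a$ and $b$ have no common zero on $[-1,1]$.
- **(P2)** Under condition (19) there are no undamped modes. For $\mu=0$, each undamped mode $s_k>1$ is a simple zero of $D$ and a simple pole of $t$ with positive residue.
- **(P3)** For $\mu=0$, each damped mode is a pole of the continued response function $\chi=\langle1,G(1-KG)^{-1}1\rangle$.

We first build an entire function out of the damped modes. In the plane slit along the real rays $|s|\ge1$, define the even function

$$
Y(s)=\Big[a+b\ln\frac{1+s}{1-s}\Big]^2+\pi^2b^2 .
$$

It equals $D^2(1+it)=DD_1$ in the lower half-plane and $D^2(1-it)$ in the upper one. By (P1), its zeros are exactly the damped modes and their complex conjugates.

On the upper edge of the ray $s>1$, the function $t$ is real. The phase of $Y$ there is $\vartheta=-\arctan t$, and the key point is that $|\vartheta|\le\pi/2$. Set

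$$
X(s)=\exp\Big[\frac1\pi\int_1^\infty\vartheta(x)\Big(\frac{2x}{x^2-s^2}-\frac2x\Big)dx\Big],\qquad \Pi=\frac YX. \tag{21}
$$

The bound on $\vartheta$ gives, for real $y$ and large $r$,

$$
|\ln X(iy)|\le\tfrac12\ln(1+y^2),\qquad \int_0^{2\pi}\big|\ln|X(re^{i\theta})|\big|\,d\theta=O(\ln r). \tag{22}
$$

The functions $X$ and $Y$ have the same phase on the rays. By reflection, $\Pi$ is analytic across the rays, except possibly at $\pm s_k$ and $\pm1$.

At $s_k$, property (P2) shows that $\vartheta$ jumps from $\pi/2$ to $-\pi/2$. Then $X$ vanishes to first order, as does $Y$. Hence $\Pi$ is regular and nonzero at $s_k$.

At $s=1$, property (P1) implies $\vartheta(1^+)=0$ and $C^{-1}\le|Y|\le C\ln^2|s-1|$. The mean of $\big|\ln|\Pi|\big|$ over a circle of small radius $r$ about this point is therefore $o(\ln(1/r))$. This excludes a singularity as well as a zero.

Thus $\Pi$ is an even entire function with no real zeros. By Eqs. (16) and (22), it is of exponential type. Its zeros are the damped modes and their conjugates. By Hadamard's theorem they determine $\Pi$ up to a constant factor, since evenness excludes a factor $e^{cs}$.

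This factorization also counts the modes of a truncated Landau function. Let $\mu=0$, and let $\Lambda_n\ne0$ be the highest harmonic. Then $\Gamma\sim\Lambda_nP_n(s)^2$ at infinity, so $|Y|$ grows as $|s|^{2n+1}$. Also $\vartheta\to-(\pi/2)\,\mathrm{sgn}\,\Lambda_n$, so $\ln X(iy)\sim\mathrm{sgn}\,\Lambda_n\,\ln y$. Hence $\Pi$ is a polynomial of degree $2n+1-\mathrm{sgn}\,\Lambda_n$. *There are exactly $n$ damped modes if $\Lambda_n>0$, and $n+1$ if $\Lambda_n<0$.*

Now take a second stable gas with the same $p_F$ and $v_F$, and mark its quantities by a tilde. Suppose that the damped modes of rank $j$ and helicity $\mu$ coincide, with multiplicities. For $\mu\ge1$, suppose also that both gases satisfy Eq. (19). Then $\tilde\Pi=c\,\Pi$. The logarithm cancels in

$$
\Delta=b\tilde D-\tilde bD=b\tilde a-\tilde ba,
$$

so $\Delta$ is entire, real and odd. In the lower half-plane $2\pi i\Delta=\tilde D_1D-D_1\tilde D$ and $D_1=\Pi X/D$. Therefore

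$$
2\pi i\,\frac\Delta\Pi=c\,\tilde X\,\frac D{\tilde D}-X\,\frac{\tilde D}D. \tag{23}
$$

The ratio $\Delta/\Pi$ is analytic in the lower half-plane by Eq. (23), and in the upper one by reality. It is analytic on the real axis because $\Pi$ has no zeros there. Since $D,\tilde D\to1$ at infinity, the second bound in Eq. (22) makes it a polynomial. The first bound limits its degree to one. As it is odd,

$$
\Delta(s)=c'\,s\,\Pi(s). \tag{24}
$$

The constant $c'$ vanishes in each of the following cases.

- **(a)** $\mu=0$, and the gases share an undamped mode $s_k$. Then $\Delta(s_k)=0$.
- **(b)** $\mu=0$, and each of $V_j$, $\tilde V_j$ has positive range and is nonnegative in coordinate space near its outer edge. Equation (A.1) then gives $t,\tilde t\to-\infty$ as $s\to+\infty$. Hence $X(iy)$ and $\tilde X(iy)$ tend to zero, and so does the right-hand side of Eq. (23).
- **(c)** $\mu\ge1$. Then $b(1)=\tilde b(1)=0$, so $\Delta(1)=0$.

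In these cases $\Delta\equiv0$, which means $\Gamma\equiv\tilde\Gamma$. It follows that $B-\tilde B=O(e^{C\sqrt{|s|}})$. But $B$ is linear in the potential, and by Appendix A the growth rate of $B-\tilde B$ is proportional to the range of $V_j-\tilde V_j$. That range is therefore zero, and the bounded parts of $V_j$ and $\tilde V_j$ coincide.

The two Landau functions can now differ only by a constant $\delta$, and for $\mu=0$ we have $\tilde D=D(1-\delta\chi)$. Suppose that the $\mu=0$ modes, damped and undamped, coincide as well. If there is a damped mode, (P3) shows that its multiplicities differ unless $\delta=0$. If there is none, Result 2 and the count above with $n=0$ show that both Landau functions are nonnegative constants. The equation $1=\Lambda_0(\tfrac s2L-1)$ for the undamped mode then fixes this constant; the mode is absent only for $\Lambda_0=0$.

Inverting the matrix $A^{ij}$, we obtain the final statement.

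**Result 4.** *Consider stable gases at $h=0$ with given $p_F$ and $v_F$. Under any one of the conditions (a)–(c), the damped modes of rank $j$ and of a single helicity determine the finite-range part of $V_j$. With no further condition, the complete zero-sound spectrum, labelled by rank and helicity, determines all the potentials $w^{(0)},\dots,w^{(2F)}$ and all the Landau functions $\Lambda^{(j)}$.*

The second assertion uses case (c), which is available for every pair of gases once $\mu$ is large enough. Some extra condition is necessary for $\mu=0$ alone, since all constant Landau functions $\Lambda_0>0$ have the same, empty, set of damped modes.

## 7. Conclusion

We have reduced the collisionless kinetic equation with multipole exchange to the exact dispersion equation (14). The existence of zero sound does not by itself signal a nonlocal interaction, since contact forces also support it [4]. The signature of nonlocality is the number of damped modes. It is finite for a contact interaction, whereas for the spin-3/2 model of Ref. [6] it follows the linear law (18), whose slope gives the range. At zero field the spectrum contains much more than the range: it fixes the scalar, spin, quadrupole and all higher potentials as functions of distance.

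These results are exact for the mean-field equation (2), and they concern the long-wavelength limit at fixed $\omega/k$. Collisions and corrections to the Landau function beyond the mean field are not included. The distant modes are too strongly damped to appear as separate peaks, and we give no stability estimate for reconstruction from noisy data. Uniqueness in a nonzero field remains open, as does the value of $\tau_J$ for $J\ge2$ without the shell condition of Result 2.

## Appendix A. Growth of the dispersion function

*Diagonal entries.* For $\alpha=\beta$, the momentum transfer is $q=2p_\alpha\kappa_\alpha\sin(\varphi/2)$. Let $W(q)=\sum_nW_nq^{2n}$ be the Fourier transform of a bounded radial potential of range $r$. The function $qW(q)$ is a one-dimensional sine transform, so by the Paley–Wiener theorem [18] $W$ has exponential type exactly $r$.

The azimuthal average multiplies the coefficient $W_n$ by

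$$
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\sin^{2n}\frac\varphi2\,\cos\mu\varphi=(-1)^\mu\,4^{-n}\binom{2n}{n-\mu}.
$$

The modulus of this factor behaves as $(\pi n)^{-1/2}$, so it does not change the type. Hence $B_{\alpha\alpha}$ is an even entire function of $\kappa_\alpha$ of type $2p_\alpha r$. It is bounded for real $\kappa_\alpha$. By the Phragmén–Lindelöf principle, its type is attained along the imaginary $\kappa_\alpha$ axis, that is, for real $u\to\infty$.

For $r>0$ we thus have $\limsup u^{-1}\ln|B_{\alpha\alpha}|=2m_\alpha r$, while for $r=0$ the function $B_{\alpha\alpha}$ is constant. Together with Eq. (15), this proves statements 1 and 2 of Result 2.

*The determinant.* Let $u\to+\infty$, and group the components into classes of equal effective mass. Within a class of mass $m$,

$$
q^2=k_\alpha^2+k_\beta^2-2k_\alpha k_\beta\cos\varphi,\qquad k_\alpha=iy_\alpha,\qquad y_\alpha=(m^2u^2-p_\alpha^2)^{1/2}.
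$$

Write the Fourier transform in cylindrical coordinates and apply the addition theorem for $J_0$ [19]. This gives

$$
B_{\alpha\beta}=\mathrm{const}-(-1)^\mu\sqrt{\rho_\alpha\rho_\beta}\int d^3r\,\sum_iM^{(i)}_{\alpha\beta}\,w^{(i)}(r)\,I_\mu(y_\alpha r_\perp)\,I_\mu(y_\beta r_\perp). \tag{A.1}
$$

At $h=0$, the sum over $i$ is replaced by the bounded part of $V_j$ in coordinate space.

Assume the shell condition. The region $r<r_1$ contributes $O(e^{2mr_1u})$ to the integral. Since $y_\alpha=mu+O(1/u)$ and $0\le I_\mu'(z)/I_\mu(z)\le1+\mu/z$, the ratio $I_\mu(y_\alpha r_\perp)/I_\mu(mur_\perp)$ tends to $1$ uniformly for $0<r_\perp\le r_0$. As $w\ge0$, it follows that

$$
B_{\alpha\beta}=-(-1)^\mu\sqrt{\rho_\alpha\rho_\beta}\,[M_{\alpha\beta}+o(1)]\,E_m,\qquad E_m=\int_{r_1<r<r_0}d^3r\,w(r)\,I_\mu(mur_\perp)^2 .
$$

Moreover, $u^{-1}\ln E_m\to2mr_0$, because $w$ is nonnegative and has range $r_0$.

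In Eq. (15), divide row $\alpha$ by $i\pi s_\alpha$, and divide both row and column $\alpha$ by $(\rho_\alpha E_{m_\alpha})^{1/2}$. The identity matrix and the error terms then tend to zero. So do the entries joining different classes, by Eq. (16) and the inequality $2\sqrt{m_\alpha m_\beta}<m_\alpha+m_\beta$.

The limiting matrix is block diagonal. Up to sign, its blocks are principal submatrices of $M$, so it is nonsingular. Therefore $u^{-1}\ln|S_J|\to2r_0\sum_{\alpha\le J}m_\alpha$, which is statement 3.

## Appendix B. Weak-coupling limit

By Eq. (11), $D_J\to1$ as $\lambda\to0$, uniformly on bounded sets away from the points $\pm v_\beta$. For $\mu\ge1$ the convergence is uniform near these points too, because $\sigma L$ is bounded there. It remains to consider $\mu=0$ near $v_\alpha$ with $\alpha=J$ or $J+1$.

Let $\ell$ be the value of $L(s_\alpha)$ on sheet $J$. Its imaginary part is bounded, and $\mathrm{Im}\,\ell<-\pi$ if $\alpha=J$. Collect all other terms of Eq. (11) into an operator $\mathcal A'(u)=O(\lambda)$, which is analytic in a fixed disc about $v_\alpha$. Then

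$$
D_J=\det(1-\mathcal A')\,[1-\ell\,\gamma(u)],\qquad \gamma(u)=\tfrac12s_\alpha\big[(1-\mathcal A')^{-1}K_{\cdot\alpha}(\cdot,s_\alpha)\big]_\alpha(s_\alpha).
$$

The first factor tends to $1$, and $\gamma$ is analytic and $O(\lambda)$.

At a zero, $\ell\gamma=1$. Hence $|\ell|\ge1/(C|\lambda|)$ and $|u-v_\alpha|\le Ce^{-|\ell|}$. It follows that

$$
1/\gamma(v_\alpha)=\ell+O(|\ell|^2e^{-|\ell|})=\ell+o(1). \tag{B.1}
$$

If $\alpha=1$, then $J=1$ and $\gamma(v_1)$ is real. This contradicts Eq. (B.1), since $\mathrm{Im}\,\ell<-\pi$.

If $\alpha\ge2$, the first-order term of $\gamma(v_\alpha)$ is $\Lambda_{\alpha\alpha}(1)/2=0$, so $\gamma(v_\alpha)=O(\lambda^2)$. At $u=v_\alpha$, the logarithms with $\beta<\alpha$ have imaginary part $-\pi$, and those with $\beta>\alpha$ are real. Using $K_{\alpha\beta}(1,x)=\Lambda_{\alpha\beta}(x)$, we find

$$
\mathrm{Im}\,\gamma(v_\alpha)=-\frac\pi4\sum_{\beta<\alpha}\frac{v_\alpha}{v_\beta}\,\Lambda_{\alpha\beta}\Big(\frac{v_\alpha}{v_\beta}\Big)^2+O(\lambda^3).
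$$

Since $v_\alpha/v_\beta\to p_\alpha/p_\beta$, the hypothesis makes this quantity exactly of order $\lambda^2$. Thus $|\mathrm{Im}[1/\gamma(v_\alpha)]|\to\infty$, which again contradicts Eq. (B.1). The points $-v_\alpha$ follow by symmetry.

## Appendix C. Properties of the dispersion function at zero field

Let $e_l$, $l\ge\mu$, be the orthonormal polynomials for the measure $(1-x^2)^\mu dx/2$, with $\deg e_l=l-\mu$. They diagonalize $K$, with eigenvalues $\lambda_l=\Lambda_l/(2l+1)>-1$. The $l$th component of the equation $s\nu=x(1+K)\nu$ is

$$
s\nu_l=d_l(1+\lambda_{l+1})\nu_{l+1}+d_{l-1}(1+\lambda_{l-1})\nu_{l-1}, \tag{C.1}
$$

where $d_{\mu-1}=0$, $d_l>0$ for $l\ge\mu$, and $d_l\to1/2$.

We use the following observation. *If $\nu(x)$ is entire and satisfies Eq. (C.1) for all $l>l_0$, then $\nu_l=0$ for all $l\ge l_0$.* Indeed, the coefficients of an entire function decay faster than any exponential, while the backward recursion can amplify them at most exponentially.

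*Property (P2).* Let $\mu\ge1$ and $s\ge1$. The normalization integrals of the associated Legendre functions give

$$
\langle e_l,|G|e_l\rangle\le\langle e_l,(1-x)^{-1}e_l\rangle=\langle e_l,(1-x^2)^{-1}e_l\rangle=\frac{2l+1}{2\mu}.
$$

The trace norm of $|G|^{1/2}K|G|^{1/2}$ is therefore at most $\sum_{l\ge\mu}|\Lambda_l|/2\mu<1$. Hence $|D|$ is bounded away from zero for $s>1$. This excludes undamped modes and also shows that $a(\pm1)\ne0$.

Now let $\mu=0$, and let $\nu$ be a real eigenvector with eigenvalue $s_k>1$. The eigenvalue is simple by Eq. (C.1), so $D$ has a simple zero. We have $G(1-KG)^{-1}=[s-x(1+K)]^{-1}x$. Inserting the spectral projection on $\nu$ into Eq. (13) gives

$$
\operatorname*{Res}_{s=s_k}\Gamma=\frac{s_k\,[(K\nu)(s_k)]^2}{\langle\nu,(1+K)\nu\rangle}.
$$

If $(K\nu)(s_k)$ were zero, then $\nu=xK\nu/(s_k-x)$ would be entire and hence would vanish. The residue is therefore positive.

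*Property (P1).* At $s=0$ we have $a(0)=\det(1+K)>0$. For $\mu\geq1$, the points $\pm1$ were treated above. Let $s_0\in[-1,1]$ be a common zero of $a$ and $b$ with $\sigma(s_0)\ne0$. Then $\det(1-\mathcal A-LQ)$ vanishes at $s_0$ for every complex number $L$. Choose $L$ nonreal.

Let $\mathcal R_L[\phi]$ denote half the right-hand side of Eq. (10) at $s=s_0$, with this value of $L$. There is a nonzero entire function $\eta$ with $\eta(x)=\mathcal R_L[\sigma K(x,\cdot)\eta]$. The function $\eta^*(x)=\overline{\eta(\bar x)}$ obeys the same equation with $\bar L$ in place of $L$.

The symmetry of $K$ gives $\mathcal R_L[\sigma\eta\eta^*]=\mathcal R_{\bar L}[\sigma\eta\eta^*]$, that is,

$$
(L-\bar L)\,\sigma(s_0)\,|\eta(s_0)|^2=0 .
$$

Thus $\nu=x\eta/(s_0-x)$ is entire. It satisfies $\eta=K\nu$ and therefore Eq. (C.1). Hence $\nu=0$ and $\eta=0$, a contradiction.

*Property (P3).* Let $\eta=(1-KG)^{-1}1$. The continuation adds the rank-one term $-2\pi iQ$ to $KG$. Using the symmetry of $G(1-KG)^{-1}$, we find that the continued response is

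$$
\chi(s)-\frac{i\pi s\,\eta(s)^2}{S_1(s)} .
$$

It suffices to show that $\eta(s)\ne0$ for nonreal $s$. Otherwise $\nu=x\eta/(s-x)$ is entire and solves $s\nu=x(1+K)\nu+x$. The source has only an $l=1$ component, so $\nu_l=0$ for $l\ge1$. The $l=0$ equation then gives $\nu_0=0$. This is impossible, because the source is nonzero.
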